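\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

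\begin{document}

\title[On elliptic and parabolic maximal regularity]
{On the equivalence of elliptic and parabolic maximal regularity in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34G10, Secondary 47A60, 47D06, 42B15}
\keywords{maximal regularity, sectorial operator, square root, transference, UMD space}

\begin{abstract}
We prove that, for a sectorial operator $A$ in an arbitrary Banach space, the equation $-u''+Au=f$ has maximal $L^p$-regularity if and only if the equation $u'+\sqrt{A}\,u=f$ has. This removes the UMD hypothesis from a 1998 theorem of Cl\'ement and Guerre-Delabri\`ere. As consequences we obtain, again in every Banach space, a Fourier multiplier theorem for functions of $A$ and the permanence of maximal regularity under fractional powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a sectorial operator in a Banach space $X$. The equation
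\begin{equation}\label{eq:ell}
 -u''(t)+Au(t)=f(t)
\end{equation}
is the abstract model of an elliptic equation in a cylinder. Balakrishnan showed in \cite{balakrishnan} that for $f=0$ its bounded solutions on the halfline are the harmonic extensions $u(t)=\e^{-t\sqrt{A}}x$. Thus $\sqrt A$ is the Dirichlet-to-Neumann operator of \eqref{eq:ell}. The standard treatment of \eqref{eq:ell}, presented in Krein's book \cite{krein}, factorises the left hand side and reduces the problem to the parabolic equation
\begin{equation}\label{eq:par}
 u'(t)+\sqrt{A}\,u(t)=f(t).
\end{equation}
Either equation is said to have maximal $L^p$-regularity if both terms on its left hand side are controlled in $L^p$ by $f$. It is natural to ask whether the reduction preserves this property.

Estimates of this kind for \eqref{eq:ell} go back to Sobolevskii \cite{sobolevskii}. In Hilbert spaces they always hold for both equations, by Plancherel's theorem (cf.\ \cite{desimon}). In 1975 Da~Prato and Grisvard \cite{dpg} obtained them in real interpolation spaces. In 1987 Dore and Venni \cite{dorevenni} obtained them for operators with bounded imaginary powers in UMD spaces. By the theorems of Burkholder and Bourgain \cite{burkholder,bourgain}, these are the spaces $X$ for which the Hilbert transform is bounded on $L^p(\R;X)$.

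The two equations were compared in 1998 by Cl\'ement and Guerre-Delabri\`ere \cite{cgd}. They showed that regularity of the first order problem implies regularity of the second order problem in every Banach space, and they proved the converse for UMD spaces. As far as we know, it has remained open since then whether the converse holds in general.

Shortly afterwards Kalton and Lancien \cite{kaltonlancien} showed that maximal regularity can fail even in $L^q$-spaces, and Weis \cite{weis} characterised it in UMD spaces by $R$-sectoriality. This gives another proof of the converse in such spaces. That route is closed in general: Lorist, van Neerven, Veraar and Weis \cite{lnvw} recently found $R$-sectorial operators of angle zero without maximal regularity.

The difficulty is visible in the symbols. With $B=\sqrt A$ we have
\begin{equation}\label{eq:split}
 B(i\xi+B)^{-1}=A(\xi^2+A)^{-1}-i\,\xi B(\xi^2+A)^{-1}\qquad(\xi\in\R\setminus\{0\}).
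\end{equation}
Regularity of \eqref{eq:par} means that the left hand side is a Fourier multiplier, while regularity of \eqref{eq:ell} concerns only its even part. Functional calculus leads from the even part to $\abs{\xi}B(\xi^2+A)^{-1}$. The missing factor $\sgn\xi$ is, up to a constant, the symbol of the Hilbert transform.

We prove that the converse nevertheless holds in every Banach space, both on the line (Theorem~\ref{thm:main}) and for the Dirichlet problem on an interval (Theorem~\ref{thm:interval}). We then deduce a multiplier theorem which needs no geometric assumption (Theorem~\ref{thm:mult}). It shows that $u'+Au=f$ has maximal regularity precisely if \eqref{eq:ell} has and $A$ is $R$-sectorial of angle less than $\pi/2$. It also shows that maximal regularity passes to fractional powers (Corollary~\ref{cor:weis}).

The idea of the proof is to apply the even multiplier twice in an auxiliary variable and to put random shears of the plane before, between and after the two factors. For suitable shears the average is a multiplier with a non-zero odd part. Since $\sqrt A$ has angle less than $\pi/2$, this odd part is a holomorphic function of $\sqrt A/\abs{\xi}$, and a reproducing formula converts it into the last term of \eqref{eq:split}. The argument is a form of transference in the sense of \cite{coifmanweiss}. Using a symmetric estimate twice to obtain an antisymmetric one is also the pattern of Burkholder's proof \cite{burkholder}. Averages of random model operators were used for the Hilbert transform by Petermichl \cite{petermichl}, and jump processes were used for even multipliers by Ba\~nuelos and Bogdan \cite{banuelos}.

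Section~\ref{sec:prelim} collects what we need about sectorial operators and multipliers. In Section~\ref{sec:aux} we construct the random shears and the holomorphic function they produce. Sections~\ref{sec:line} and~\ref{sec:interval} treat the line and the interval, and Section~\ref{sec:mult} contains the multiplier theorem. Two examples conclude the paper.

\section{Sectorial operators and Fourier multipliers}\label{sec:prelim}

Throughout, $X\neq\{0\}$ is a complex Banach space and $p\in(1,\infty)$ is fixed. We write $L(X)$ for the bounded operators and $S_\theta:=\{z\neq0\mid\abs{\arg z}<\theta\}$.

\begin{defi}
A closed, densely defined operator $A$ in $X$ is \emph{sectorial} if $(-\infty,0)\subseteq\rho(A)$ and
\[
 M_A:=\sup_{\lambda>0}\norm{\lambda(\lambda+A)^{-1}}<\infty .
\]
Its \emph{angle} $\omega(A)\in[0,\pi)$ is the infimum of all $\theta$ such that $z(z-A)^{-1}$ exists and is bounded for $z\notin\overline{S_\theta}$.
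\end{defi}

Let $H_0^\infty(S_\theta)$ consist of the holomorphic functions $\varphi$ on $S_\theta$ that satisfy $\abs{\varphi(z)}\le C\min\{\abs z,\abs z^{-1}\}^{\varepsilon}$ for some $C,\varepsilon>0$. For such $\varphi$ and $\omega(A)<\theta'<\theta$ one sets
\begin{equation}\label{eq:cauchy}
 \varphi(A):=\frac1{2\pi i}\int_{\partial S_{\theta'}}\varphi(z)(z-A)^{-1}\dd z .
\end{equation}
We use the basic properties of this calculus and of its extensions from \cite[Chapters~2 and~3]{haase}, in particular multiplicativity and the composition rule. If $\alpha>0$ and $\alpha\omega(A)<\pi$, then $A^\alpha$ is sectorial of angle $\alpha\omega(A)$. Hence $\omega(\sqrt A)<\pi/2$ for every sectorial $A$. We denote by $\Hz$ the holomorphic functions on $S_{\pi/2}$ which belong to $H_0^\infty(S_\theta)$ for all $\theta<\pi/2$.

Let $B$ be sectorial with $\omega(B)<\pi/2$. Then $\norm{B^k\e^{-tB}}\le C_kt^{-k}$ for $t>0$ and $k\in\N_0$. As regularisers we use the functions
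\[
 e_j(w):=\frac{j}{j+w}-\frac1{1+jw}=\frac{(j^2-1)w}{(j+w)(1+jw)}\qquad(j\ge2).
\]
We have $\norm{e_j(B)}\le2M_B$, and $e_j(B)x\to x$ for all $x$ in the range of $B$. The function $t\mapsto B\e^{-tB}e_j(B)$ is bounded on $(0,\infty)$ and is $O(t^{-2})$ at infinity. So it is integrable, and
\begin{equation}\label{eq:laplace}
 \int_0^\infty\e^{-\lambda t}B\e^{-tB}e_j(B)\dd t=B(\lambda+B)^{-1}e_j(B)\qquad(\Re\lambda\ge0,\ \lambda\ne0).
\end{equation}

We turn to multipliers, with the convention $\hat f(\xi)=\int\e^{-ix\cdot\xi}f(x)\dd x$. For a bounded continuous function $m\colon\R^n\setminus\{0\}\to L(X)$ let
\[
 \norm{m}_{\M}:=\sup\Bigl\lvert\frac1{(2\pi)^n}\int_{\R^n}\langle m(\xi)\hat f(\xi),\hat g(-\xi)\rangle\dd\xi\Bigr\rvert .
\]
The supremum is over $f\in\mathcal S(\R^n)\otimes X$ and $g\in\mathcal S(\R^n)\otimes X^*$ with $\norm f_p\le1$ and $\norm g_{p'}\le1$. This is the norm of the operator with symbol $m$ on $L^p(\R^n;X)$. If it is finite, we call $m$ a \emph{multiplier} and write $m\in\M$. The letter $\xi$ always denotes the variable of the symbol. The following facts are standard (cf.\ \cite[Section~5.3]{hnvw1}); the last one follows from dominated convergence and Fubini's theorem.
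\begin{enumerate}[label=(M\arabic*)]
 \item\label{M1} $\M$ is a Banach algebra, and $\sup_\xi\norm{m(\xi)}\le\norm m_\M$.
 \item\label{M2} $\norm{m(\tau\,\cdot)}_\M=\norm m_\M$ for $\tau\in\R\setminus\{0\}$.
 \item\label{M3} If $m_j(\xi)\to m(\xi)$ strongly for every $\xi\neq0$, then $\norm m_\M\le\sup_j\norm{m_j}_\M$. If $m=\int m_v\dd\mu(v)$ pointwise, with a jointly measurable integrand, and $\norm{m_v}_\M\le c(v)$, then $\norm m_\M\le\int c\dd\mu$.
\end{enumerate}

\begin{defi}\label{def:regular}
Let $A$ be sectorial and let $b\colon\R^n\setminus\{0\}\to\C\setminus\{0\}$ be continuous. We call $b(D)+A$ \emph{regular} if $b(\xi)+A$ is invertible for all $\xi\neq0$ and $A(b(\xi)+A)^{-1}\in\M$. For $n=1$ we say that
\begin{enumerate}[label=(\alph*)]
 \item $A$ has \emph{elliptic regularity} if this holds for $b(\xi)=\xi^2$,
 \item $A$ has \emph{maximal regularity} if $\omega(A)<\pi/2$ and this holds for $b(\xi)=i\xi$.
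\end{enumerate}
\end{defi}

Elliptic regularity is the Fourier form of the estimate
\[
 \norm{u''}_p+\norm{Au}_p\le C\norm{-u''+Au}_p\qquad\bigl(u\in\mathcal S(\R;\D(A))\bigr).
\]
Property (b) is the usual maximal $L^p$-regularity of $u'+Au=f$, $u(0)=0$, on $(0,\infty)$; see \cite{weis} or \cite[Chapter~17]{hnvw3}.

The next lemma carries out the calculus of the square root inside the algebra $\M$.

\begin{lemma}\label{lem:calculus}
Let $K\ge1$. Suppose that $\lambda b(D)+A$ is regular for all $\lambda>0$ and that the symbols $r_\lambda(\xi):=\lambda b(\xi)(\lambda b(\xi)+A)^{-1}$ satisfy $\norm{r_\lambda}_\M\le K$. Put $\vartheta:=\frac\pi2-\frac1{4K}$. Then $A/b(\xi)$ is sectorial for all $\xi\neq0$, and
\[
 \Bigl\lVert\psi\Bigl(\sqrt{A/b(\xi)}\Bigr)\Bigr\rVert_\M\le\frac{2K}\pi\int_{\partial S_\vartheta}\abs{\psi(w)}\frac{\abs{\mathrm dw}}{\abs w}\qquad(\psi\in\Hz).
\]
\end{lemma}

\begin{proof}
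Sectoriality follows from \ref{M1}. For $\mu=\lambda\e^{it}$ with $\abs t\le1/(2K)$, the Neumann series in $\M$ gives
\[
 \mu\bigl(\mu+A/b(\xi)\bigr)^{-1}=\e^{it}\bigl(1+(\e^{it}-1)r_\lambda(\xi)\bigr)^{-1}r_\lambda(\xi),
\]
and this symbol has norm at most $2K$. Apply \eqref{eq:cauchy} to $\varphi(z):=\psi(\sqrt z)$ with $\theta'=2\vartheta$, use \ref{M3}, and substitute $z=w^2$.
\end{proof}

\section{An auxiliary holomorphic function}\label{sec:aux}

This section is purely scalar. For $u,t,s\in\R$ and $r>0$ put
\[
 \chi(u,r;t,s):=\one_{[u,u+r)}(-t)-2\cdot\one_{[u,u+r)}(0)+\one_{[u,u+r)}(s).
\]

\begin{defi}
For $\xi,t,s\in\R$ we define
\begin{equation}\label{eq:Psi}
 \Psi(\xi,t,s):=\int_0^\infty\int_\R\bigl(\e^{i\xi r\chi(u,r;t,s)}-1\bigr)\dd u\,\frac{\mathrm dr}{r^2},
 \qquad\Phi:=\e^{\Psi}.
\end{equation}
\end{defi}

\begin{lemma}\label{lem:Phi}
Let $\xi,t,s\in\R$ and $\ell:=\abs t+\abs s$.
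\begin{enumerate}[label=(\alph*)]
 \item The integral \eqref{eq:Psi} converges absolutely, $\abs{\Psi(\xi,t,s)}\le24\sqrt{\abs\xi\ell}$ and $\abs\Phi\le1$.
 \item We have $\Phi(-\xi,t,s)=\overline{\Phi(\xi,t,s)}$, and $\Phi(\xi,t,s)=\Phi(1,\xi t,\xi s)$ for $\xi>0$.
 \item If the points $-t$, $0$, $s$ are distinct and $\ell<1/64$, then $\Im\Phi(1,t,s)>0$.
 \item There are jointly measurable random functions $W_\varepsilon\colon\R\to\R$, $0<\varepsilon<1$, such that
 \[
  \Phi_\varepsilon(\xi,t,s):=\E\,\e^{i\xi(W_\varepsilon(y-t)-2W_\varepsilon(y)+W_\varepsilon(y+s))}
 \]
 does not depend on $y$, and $\Phi_\varepsilon\to\Phi$ pointwise as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\chi\ne0$, then $[u,u+r)$ contains at least one of the points $-t,0,s$, but not all of them. In particular, one of its endpoints lies in their convex hull. So the set of these $u$ has measure at most $\min\{3r,2\ell\}$. Moreover,
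\[
 \abs{\e^{i\xi r\chi}-1}\le2\min\{1,\abs\xi r\}\le2\sqrt{\abs\xi r}.
\]
The integral of the modulus is therefore at most
\[
 6\sqrt{\abs\xi}\int_0^\infty\min\{r,\ell\}\,r^{-3/2}\dd r=24\sqrt{\abs\xi\ell}.
\]
Clearly $\Re\Psi\le0$.

(b) The first identity is obvious. The second holds because the measure $r^{-2}\dd u\dd r$ is invariant under dilations.

(c) Label the three points as $y_1<y_2<y_3$. Let $c_1,c_2,c_3$ be their coefficients in $\chi$, which form a permutation of $1,-2,1$. For fixed $r$ and $J\subseteq\{1,2,3\}$ let $\nu_J$ be the measure of the set of all $u$ for which $[u,u+r)$ contains exactly the points $y_j$ with $j\in J$. Then $\nu_{13}=0$. Each point is covered for a set of $u$ of measure $r$, so
\[
 \nu_1+\nu_{12}+\nu_{123}=\nu_2+\nu_{12}+\nu_{23}+\nu_{123}=\nu_3+\nu_{23}+\nu_{123}.
\]
Hence $\nu_1-\nu_{23}=\nu_2=\nu_3-\nu_{12}$. As $c_1+c_2+c_3=0$, we obtain
\begin{align*}
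 \int_\R\sin(r\chi)\dd u
 &=(\nu_1-\nu_{23})\sin(rc_1)+\nu_2\sin(rc_2)+(\nu_3-\nu_{12})\sin(rc_3)\\
 &=\nu_2\,(2\sin r-\sin2r)=2\nu_2\sin r\,(1-\cos r).
\end{align*}
Here $\nu_2\ge0$. It equals $r$ for small $r$ and vanishes for $r\ge\ell$. Together with (a) this gives $0<\Im\Psi(1,t,s)<3<\pi$, which proves the claim.

(d) Let $\Pi$ be a Poisson point process on $\R\times[\varepsilon,1/\varepsilon]$ with intensity $r^{-2}\dd u\dd r$, and set
\[
 W_\varepsilon(y):=\sum_{(u,r)\in\Pi}r\,\one_{[u,u+r)}(y).
\]
Almost surely this sum is locally finite. By Campbell's theorem \cite[Section~3.2]{kingman} and translation invariance, $\Phi_\varepsilon$ is the exponential of the integral \eqref{eq:Psi} restricted to $\varepsilon\le r\le1/\varepsilon$. The convergence follows from (a).
\end{proof}

\begin{defi}
For $w\in S_{\pi/2}$ we define
\[
 h(w):=\frac{w^2}4\int_\R\int_\R\e^{-w(\abs t+\abs s)}\Im\Phi(1,t,s)\dd s\dd t .
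\]
\end{defi}

\begin{lemma}\label{lem:h}
The function $h$ is holomorphic, real on $(0,\infty)$, bounded on $S_\theta$ for every $\theta<\pi/2$, and not identically zero. For $\xi\neq0$ and $w\in S_{\pi/2}$ we have
\begin{equation}\label{eq:h}
 \frac{w^2}4\int_\R\int_\R\e^{-w(\abs t+\abs s)}\Im\Phi(\xi,t,s)\dd s\dd t=\sgn(\xi)\,h\bigl(w/\abs\xi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\abs\Phi\le1$, the function $h$ is holomorphic and $\abs{h(w)}\le(\abs w/\Re w)^2$. Integrating first over the sets $\abs t+\abs s=\ell$, we see that $4h(w)/w^2$ is the Laplace transform of a real function $q$ with $\abs{q(\ell)}\le4\ell$. By Lemma~\ref{lem:Phi}(c) we have $q>0$ on $(0,1/64)$. The Laplace transform is injective, so $h\ne0$. Identity \eqref{eq:h} follows from Lemma~\ref{lem:Phi}(b).
\end{proof}

\section{Equivalence on the line}\label{sec:line}

We begin with a transference lemma for deterministic shears.

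\begin{lemma}\label{lem:shear}
Let $k\in L^1(\R;L(X))$, $n,N\in\N$ and $L>0$. Let $W_0,\dots,W_N\colon\R\to\R^n$ be Borel functions, and let $\Omega:=[0,L]\times\R^{N-1}\times[0,L]$. Then
\[
 m(\xi):=\frac1L\int_\Omega k(y_1-y_0)\cdots k(y_N-y_{N-1})\,\e^{i\xi\cdot(W_0(y_0)+\dots+W_N(y_N))}\dd y_0\cdots\mathrm dy_N
\]
satisfies $\norm m_\M\le\norm{\hat k}_\M^N$.
\end{lemma}

\begin{proof}
On $Y:=L^p(\R^n\times\R;X)$ consider the operators
\[
 (TF)(x,y):=\int_\R k(y'-y)F(x,y')\dd y',\qquad(V_jF)(x,y):=F\bigl(x+W_j(y),y\bigr).
\]
By Fubini's theorem and \ref{M2}, we have $\norm T\le\norm{\hat k}_\M$, and every $V_j$ is an isometry. Define $J\colon L^p(\R^n;X)\to Y$ and $P\colon Y\to L^p(\R^n;X)$ by
\[
 (Jf)(x,y):=\one_{[0,L]}(y)f(x),\qquad(PF)(x):=\frac1L\int_0^LF(x,y)\dd y .
\]
Then $\norm J\norm P\le1$. The operator $PV_0TV_1\cdots TV_NJ$ maps $f$ to
\[
 x\mapsto\frac1L\int_\Omega k(y_1-y_0)\cdots k(y_N-y_{N-1})\,f\bigl(x+W_0(y_0)+\dots+W_N(y_N)\bigr)\dd y_0\cdots\mathrm dy_N .
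\]
Hence its symbol is $m$.
\end{proof}

\begin{prop}\label{prop:transfer}
For every $k\in L^1(\R;L(X))$ we have
\[
 \Bigl\lVert\int_\R\int_\R k(t)k(s)\Phi(\xi,t,s)\dd s\dd t\Bigr\rVert_\M\le\norm{\hat k}_\M^2 .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:shear} with $n=1$, $N=2$, $W_0=W_2=W_\varepsilon$ and $W_1=-2W_\varepsilon$. Substitute $t=y_1-y_0$ and $s=y_2-y_1$, and take expectations. By Lemma~\ref{lem:Phi}(d) and \ref{M3}, the symbol
\[
 \int_\R\int_\R\Bigl(1-\frac{\abs{t+s}}L\Bigr)_+k(t)k(s)\Phi_\varepsilon(\xi,t,s)\dd s\dd t
\]
has norm at most $\norm{\hat k}_\M^2$. Let $L\to\infty$ and $\varepsilon\to0$, using dominated convergence and \ref{M3}.
\end{proof}

We can now prove the central result of the paper.

\begin{thm}\label{thm:main}
Let $A$ be a sectorial operator in a Banach space $X$. Then $A$ has elliptic regularity if and only if $\sqrt A$ has maximal regularity.
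\end{thm}

\begin{proof}
Put $B:=\sqrt A$. If $B$ has maximal regularity, then the even part of the symbol \eqref{eq:split} is a multiplier by \ref{M2}. So $A$ has elliptic regularity.

Conversely, let $K:=\norm{\xi^2(\xi^2+A)^{-1}}_\M$ be finite. By \eqref{eq:split} it suffices to show that
\begin{equation}\label{eq:goal}
 \xi B(\xi^2+A)^{-1}=\sgn(\xi)\,\psi\bigl(B/\abs\xi\bigr)\in\M,\qquad\text{where }\psi(w):=\frac w{1+w^2}.
\end{equation}

We first produce one odd multiplier. The kernel $k_j(t):=\frac12B\e^{-\abs tB}e_j(B)$ is integrable, and $\hat k_j(\xi)=A(\xi^2+A)^{-1}e_j(B)$ by \eqref{eq:laplace}. Hence $\norm{\hat k_j}_\M\le K_1:=2M_B(K+1)$. By Proposition~\ref{prop:transfer}, the symbol
\[
 m_j(\xi):=\frac14\int_\R\int_\R B^2\e^{-(\abs t+\abs s)B}e_j(B)^2\,\Phi(\xi,t,s)\dd s\dd t
\]
has norm at most $K_1^2$. By Lemma~\ref{lem:Phi}(b), passing to $(m_j(\xi)-m_j(-\xi))/(2i)$ replaces $\Phi$ by $\Im\Phi$. We write the operator under the integral as a Cauchy integral \eqref{eq:cauchy} over $\partial S_{\theta'}$, where $\omega(B)<\theta'<\pi/2$. Fubini's theorem applies, because $\iint\abs w^2\e^{-(\abs t+\abs s)\Re w}\dd s\dd t$ is bounded on the contour and $e_j^2\in\Hz$. With \eqref{eq:h} we obtain
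\[
 \frac{m_j(\xi)-m_j(-\xi)}{2i}=\sgn(\xi)\bigl[w\mapsto h(w/\abs\xi)\,e_j(w)^2\bigr](B).
\]
By \ref{M2} it follows that
\begin{equation}\label{eq:odd}
 \Bigl\lVert\sgn(\xi)\bigl[w\mapsto h(\tau w/\abs\xi)\,e_j(w)^2\bigr](B)\Bigr\rVert_\M\le K_1^2\qquad(\tau>0,\ j\ge2).
\end{equation}

Next we replace $h$ by $\psi$, using a Calder\'on reproducing formula. By Lemma~\ref{lem:h}, the function $g(w):=h(w)\,w(1+w)^{-2}$ belongs to $\Hz$, and
\[
 c:=\int_0^\infty h(\tau)g(\tau)\frac{\mathrm d\tau}\tau\in(0,\infty).
\]
The function $w\mapsto\int_0^\infty h(\tau w)g(\tau w)\frac{\mathrm d\tau}\tau$ is holomorphic on $S_{\pi/2}$ and equals $c$ on $(0,\infty)$. So it is constant. With $\psi_\tau(w):=\psi(w)g(\tau w)$ this means that
\[
 c\,\psi(w)=\int_0^\infty h(\tau w)\psi_\tau(w)\frac{\mathrm d\tau}\tau .
\]
Another application of Fubini's theorem in \eqref{eq:cauchy} yields
\begin{equation}\label{eq:repro}
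 c\sgn(\xi)\psi(B/\abs\xi)e_j(B)^2
 =\int_0^\infty\sgn(\xi)\bigl[w\mapsto h(\tau w/\abs\xi)e_j(w)^2\bigr](B)\,\psi_\tau(B/\abs\xi)\frac{\mathrm d\tau}\tau .
\end{equation}
By \ref{M2}, Lemma~\ref{lem:calculus} applies with $b(\xi)=\xi^2$. It gives
\[
 \norm{\psi_\tau(B/\abs\xi)}_\M\le\beta(\tau):=\frac{2K}\pi\int_{\partial S_\vartheta}\abs{\psi(w)}\,\abs{g(\tau w)}\frac{\abs{\mathrm dw}}{\abs w}.
\]
Since $\psi,g\in\Hz$, we have $\int_0^\infty\beta(\tau)\frac{\mathrm d\tau}\tau<\infty$. By \eqref{eq:odd}, \ref{M1} and \ref{M3}, the symbols \eqref{eq:repro} are therefore bounded in $\M$, uniformly in $j$.

Finally, $\psi(B/\abs\xi)$ maps into the range of $B$. So $\psi(B/\abs\xi)e_j(B)^2\to\psi(B/\abs\xi)$ strongly, and \ref{M3} proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
By \eqref{eq:goal}, elliptic regularity implies the mixed derivative estimate $\norm{\sqrt A\,u'}_p\le C\norm{-u''+Au}_p$ in every Banach space.
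\end{remark}

\section{The boundary value problem}\label{sec:interval}

On a bounded interval the result takes the following form.

\begin{thm}\label{thm:interval}
Let $A$ be sectorial with $0\in\rho(A)$, and let $I:=(0,1)$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
 \item For every $f\in L^p(I;X)$, the problem $-u''+Au=f$, $u(0)=u(1)=0$, has a unique solution in $W^{2,p}(I;X)\cap L^p(I;\D(A))$.
 \item There is $C>0$ such that $\norm{u''}_p+\norm{Au}_p\le C\norm{-u''+Au}_p$ for all $u\in C_{\mathrm c}^\infty(I;\D(A))$.
 \item For every $f\in L^p(I;X)$, the problem $u'+\sqrt A\,u=f$, $u(0)=0$, has a unique solution in $W^{1,p}(I;X)\cap L^p(I;\D(\sqrt A))$.
\end{enumerate}
\end{thm}

\begin{proof}
The semigroup generated by $-B:=-\sqrt A$ is exponentially stable. By Dore's theorem \cite[Theorem~17.2.24]{hnvw3}, (c) is therefore equivalent to maximal regularity of $B$. By Theorem~\ref{thm:main}, it is then equivalent to elliptic regularity of $A$. We also note that $\Gamma(t):=\frac12B^{-1}\e^{-\abs tB}$ is integrable, with $\hat\Gamma(\xi)=(\xi^2+A)^{-1}$, and that $A\Gamma(t)$ decays exponentially for $\abs t\ge1$.

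(a)$\Rightarrow$(b) follows from the closed graph theorem.

(b)$\Rightarrow$(c). Let $f\in\mathcal S(\R)\otimes X$ and $u:=\Gamma*f\in\mathcal S(\R;\D(A))$. Choose $\eta\in C_{\mathrm c}^\infty(I)$ with $\sum_{k\in\Z}\eta(\cdot-k/2)=1$. We apply (b), translated, to the functions $\eta(\cdot-k/2)u$ and sum the $p$-th powers. As the supports have bounded overlap, this gives
\[
 \norm{u''}_p+\norm{Au}_p\le C'\bigl(\norm f_p+\norm{u'}_p+\norm u_p\bigr).
\]
Taylor's formula shows that $\norm{u'}_p\le\frac\delta2\norm{u''}_p+\frac2\delta\norm u_p$ for all $\delta>0$. Moreover, $\norm u_p\le\norm\Gamma_1\norm f_p$. Taking $\delta$ small we get $\norm{Au}_p\le C''\norm f_p$, which is elliptic regularity.

(c)$\Rightarrow$(a) is the known direction \cite{cgd}, and we recall an argument. By elliptic regularity, convolution with $\Gamma$ maps $L^p(\R;X)$ into $W^{2,p}(\R;X)\cap L^p(\R;\D(A))$. Let $\tilde f$ be the odd $2$-periodic extension of $f$, and let $u:=\Gamma*\tilde f$. Splitting $\tilde f$ into its parts on and off $(-1,2)$, we see that $u$ solves the equation on $I$ and has the required regularity there. Being continuous, odd and $2$-periodic, $u$ vanishes at $0$ and $1$. For uniqueness, the sine coefficients $x_k$ of a solution with $f=0$ satisfy $(\pi^2k^2+A)x_k=0$, so they vanish.
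\end{proof}

\begin{remark}
Condition (b) involves no boundary conditions. Hence well-posedness in the above class with Neumann or periodic conditions also implies (c).
\end{remark}

\section{A multiplier theorem and fractional powers}\label{sec:mult}

In this section we show that elliptic regularity of $A$ can take the place of the UMD property for a large class of symbols built from $A$.

A set $\mathcal T\subseteq L(X)$ is \emph{$R$-bounded} if there is a constant $R$ such that
\[
 \E\Bigl\lVert\sum_k\epsilon_kT_kx_k\Bigr\rVert^p\le R^p\,\E\Bigl\lVert\sum_k\epsilon_kx_k\Bigr\rVert^p
\]
for all finite families $T_k\in\mathcal T$ and $x_k\in X$, where the $\epsilon_k$ are independent random signs. The least such $R$ is the $R$-bound. Replacing boundedness by $R$-boundedness in the definition of $\omega(A)$ gives $R$-sectoriality and the angle $\omega_R(A)$. We use the following facts, which hold in every Banach space.
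\begin{enumerate}[label=(R\arabic*)]
 \item\label{R1} If $\mathcal T$ has $R$-bound $R$, then the integrals of $\mathcal T$-valued functions against complex measures of variation at most $1$ form a set with $R$-bound at most $2R$; see \cite[Chapter~8]{hnvw2}.
 \item\label{R2} The range of a multiplier is $R$-bounded \cite{clementpruess2001}. Consequently, $A$ is $R$-sectorial if it has elliptic regularity, and $\omega_R(A)<\pi/2$ if it has maximal regularity (cf.\ \cite[Theorem~17.3.1]{hnvw3}).
\end{enumerate}

We call $G\colon\R^n\to\C$ a \emph{L\'evy exponent} if $\E\,\e^{i\xi\cdot Z(t)}=\e^{-tG(\xi)}$ for some L\'evy process $Z$. Examples are $\abs\xi^2$ and $\int(1-\e^{ix\cdot\xi})\dd\nu(x)$, where $\nu\ge0$ and $\int\min\{1,\abs x\}\dd\nu(x)<\infty$; see \cite{sato}. The next lemma is a familiar type of transference (cf.\ \cite{coifmanweiss,clementpruess1990}).

\begin{lemma}\label{lem:levy}
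Let $B$ have maximal regularity, and let $G$ be a L\'evy exponent without zeros in $\R^n\setminus\{0\}$. Then
\[
 \norm{B(G(\xi)+B)^{-1}}_\M\le2M_B\norm{B(i\xi+B)^{-1}}_\M .
\]
In particular, $B$ has elliptic regularity.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:shear} with $N=1$, $k(t)=\one_{(0,\infty)}(t)B\e^{-tB}e_j(B)$, and $W_1=-W_0=Z$ on $[0,L]$. Taking expectations shows that $\int_0^L(1-t/L)k(t)\e^{-tG(\xi)}\dd t$ satisfies the stated bound. Let $L\to\infty$, use \eqref{eq:laplace}, and let $j\to\infty$. For the last assertion take $G(\xi)=\xi^2$.
\end{proof}

For smooth $m\colon\R^n\setminus\{0\}\to\C$ we put
\[
 [m]:=\max_{\abs\beta\le n+1}\ \sup_{\xi\ne0}\ \abs\xi^{\abs\beta}\abs{\partial^\beta m(\xi)}.
\]

\begin{lemma}\label{lem:exponent}
For $s\in(0,1)$ there is $\delta>0$ such that $\abs\xi^s(1+m(\xi))$ is a L\'evy exponent whenever $[m]\le\delta$ and $m(-\xi)=\overline{m(\xi)}$.
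\end{lemma}

\begin{proof}
Take a real radial $\phi\in C_{\mathrm c}^\infty(\R^n\setminus\{0\})$ with $\sum_{k\in\Z}\phi(2^{-k}\xi)=1$ for $\xi\ne0$. Define $q_k$ by
\[
 \int_{\R^n}\e^{ix\cdot\xi}q_k(x)\dd x=\abs\xi^sm(\xi)\phi(2^{-k}\xi).
\]
Then $q_k$ is real and has integral zero. Integration by parts gives
\[
 \abs{q_k(x)}\le C[m]\,2^{k(n+s)}(1+2^k\abs x)^{-n-1},
\]
so that $\sum_k\abs{q_k(x)}\le C'[m]\abs x^{-n-s}$. We also have $\abs\xi^s=c\int(1-\e^{ix\cdot\xi})\abs x^{-n-s}\dd x$ with some $c>0$. By dominated convergence,
\[
 \abs\xi^s(1+m(\xi))=\int_{\R^n}(1-\e^{ix\cdot\xi})\Bigl(c\abs x^{-n-s}-\sum_kq_k(x)\Bigr)\dd x .
\]
The density is non-negative if $C'[m]\le c$.
\end{proof}

Now fix $\gamma>0$. Choose $j\in\N$ with $s:=2^{-j}\gamma<1$, and put
\[
 \kappa:=2^{-j-1},\qquad\varphi(z):=z^\kappa\e^{-2z^\kappa},\qquad Q_\tau(\xi):=\varphi\bigl(\tau A/\abs\xi^\gamma\bigr)\quad(\tau>0).
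\]

\begin{prop}\label{prop:scalar}
Let $A$ have elliptic regularity. Then $(1+A^{2\kappa}/\abs\xi^s)^{-1}\in\M$. Moreover, there is $C>0$ such that $\norm{mQ_\tau}_\M\le C[m]$ for all $\tau>0$ and all smooth scalar $m$.
\end{prop}

\begin{proof}
Applying Theorem~\ref{thm:main} and Lemma~\ref{lem:levy} alternately, we find that $B:=A^{2\kappa}$ has maximal regularity. The first claim follows from Lemma~\ref{lem:levy} with $G(\xi)=\abs\xi^s$.

For the second claim we may assume $\tau=1$ by \ref{M2}. Every $m$ can be written as $m_1+im_2$ with $m_l(-\xi)=\overline{m_l(\xi)}$ and $[m_l]\le[m]$. So it suffices to find a uniform bound when $m$ has this symmetry and $[m]$ is below a fixed small number, which we take to be less than $1/2$.

By Lemma~\ref{lem:exponent}, the functions $G_\pm(\xi):=\abs\xi^s(1\pm m(\xi))^{-2}$ are then L\'evy exponents, and so are their positive multiples. By Lemma~\ref{lem:levy}, Lemma~\ref{lem:calculus} applies to $B$ and $b=G_\pm$, with $K$ independent of $m$. The square roots occurring there are
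\[
 C_\pm(\xi):=\sqrt{B/G_\pm(\xi)}=(1\pm m(\xi))\,\abs\xi^{-s/2}A^\kappa .
\]
The functions $w\e^{-w}$ and $\e^{-w}-(1+w^2)^{-1}$ lie in $\Hz$, and $(1+C_\pm^2)^{-1}$ is the symbol $r_1$ of that lemma. Hence $C_\pm\e^{-C_\pm}$ and $\e^{-C_\pm}$ are bounded in $\M$, uniformly in $m$. Since $s/2=\gamma\kappa$, the semigroup law gives
\[
 C_+\e^{-C_+}\e^{-C_-}-C_-\e^{-C_-}\e^{-C_+}=2mQ_1 .
\]
The claim follows from \ref{M1}.
\end{proof}

The passage to operator-valued symbols uses a randomisation argument of Kalton and Weis \cite[Section~3]{kaltonweis}. We abbreviate $d_\varepsilon(r):=\min\{r,1/r\}^\varepsilon$.

\begin{thm}\label{thm:mult}
Let $A$ have elliptic regularity, and let $\theta\in(\omega_R(A),\pi)$ and $\gamma,\varepsilon>0$. Let $\sigma\colon(\R^n\setminus\{0\})\times S_\theta\to\C$ be smooth and holomorphic in the second variable. Assume that for all multi-indices $\beta$
\[
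 \abs\xi^{\abs\beta}\abs{\partial_\xi^\beta\sigma(\xi,z)}\le C_\beta\,d_\varepsilon\bigl(\abs z/\abs\xi^\gamma\bigr).
\]
Then $\sigma(\xi,A)\in\M$.
\end{thm}

\begin{proof}
Let first $H\colon\R^n\setminus\{0\}\to L(X)$ be smooth, and suppose that
\begin{equation}\label{eq:Rset}
 \bigl\{\abs\xi^{\abs\beta}\partial^\beta H(\xi)\bigm|\xi\neq0,\ \abs\beta\le2n+2\bigr\}
\end{equation}
has $R$-bound at most $R$. We claim that
\begin{equation}\label{eq:sandwich}
 \norm{Q_\tau HQ_\tau}_\M\le CR\qquad(\tau>0).
\end{equation}
Take $\phi\in C_{\mathrm c}^\infty(\{1/2<\abs\xi<2\})$ with $\sum_{k\in\Z}\phi(2^{-k}\xi)^3=1$ for $\xi\neq0$. On $[-\pi,\pi]^n$ we expand
\[
 \phi(\eta)H(2^k\eta)=\sum_{l\in\Z^n}H_{k,l}\,\e^{il\cdot\eta}.
\]
By integration by parts and \ref{R1}, the set $\{H_{k,l}\mid k\in\Z\}$ has $R$-bound at most $CR(1+\abs l)^{-2n-2}$. Let $U_k$ and $V_{k,l}$ be the operators with symbols $\phi(2^{-k}\xi)Q_\tau(\xi)$ and $\phi(2^{-k}\xi)\e^{il\cdot2^{-k}\xi}Q_\tau(\xi)$, respectively. For finite sums and arbitrary signs, Proposition~\ref{prop:scalar} gives
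\[
 \Bigl\lVert\sum_k\epsilon_kU_k\Bigr\rVert\le C,\qquad\Bigl\lVert\sum_k\epsilon_kV_{k,l}\Bigr\rVert\le C(1+\abs l)^{n+1}.
\]
For $f\in L^p(\R^n;X)$ we use $R$-boundedness pointwise on $\R^n$ and obtain
\begin{align*}
 \Bigl\lVert\sum_kU_kH_{k,l}V_{k,l}f\Bigr\rVert_p
 &=\Bigl\lVert\E\Bigl(\sum_{k'}\epsilon_{k'}U_{k'}\Bigr)\Bigl(\sum_k\epsilon_kH_{k,l}V_{k,l}f\Bigr)\Bigr\rVert_p\\
 &\le C\Bigl(\E\Bigl\lVert\sum_k\epsilon_kH_{k,l}V_{k,l}f\Bigr\rVert_p^p\Bigr)^{1/p}
 \le CR(1+\abs l)^{-n-1}\norm f_p .
\end{align*}
This bound is summable over $l\in\Z^n$. The symbols of the finite sums $\sum_l\sum_kU_kH_{k,l}V_{k,l}$ converge pointwise to $Q_\tau HQ_\tau$. So \eqref{eq:sandwich} follows from \ref{M3}.

Now let $c:=\int_0^\infty\varphi(\tau)^3\frac{\mathrm d\tau}\tau>0$ and
\[
 H_\tau(\xi):=\bigl[z\mapsto\sigma(\xi,z)\varphi(\tau z/\abs\xi^\gamma)\bigr](A).
\]
As in \eqref{eq:repro}, we have
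\[
 c\,\sigma(\xi,A)=\int_0^\infty Q_\tau(\xi)H_\tau(\xi)Q_\tau(\xi)\frac{\mathrm d\tau}\tau .
\]
On $S_\theta$, each function $(z\partial_z)^k\varphi$ is bounded by a multiple of $d_\kappa(\abs z)$. Hence
\[
 \abs\xi^{\abs\beta}\bigl\lvert\partial_\xi^\beta\bigl(\sigma(\xi,z)\varphi(\tau z/\abs\xi^\gamma)\bigr)\bigr\rvert
 \le C_\beta'\,d_\varepsilon\bigl(\abs z/\abs\xi^\gamma\bigr)\,d_\kappa\bigl(\tau\abs z/\abs\xi^\gamma\bigr).
\]
We use \eqref{eq:cauchy} with $\omega_R(A)<\theta'<\theta$, together with \ref{R1}. This shows that the set \eqref{eq:Rset} for $H_\tau$ has $R$-bound at most
\[
 R(\tau):=C\int_0^\infty d_\varepsilon(r)\,d_\kappa(\tau r)\frac{\mathrm dr}r .
\]
Since $\int_0^\infty R(\tau)\frac{\mathrm d\tau}\tau<\infty$, the theorem follows from \eqref{eq:sandwich} and \ref{M3}.
\end{proof}

\begin{corollary}\label{cor:general}
Let $A$ have elliptic regularity and let $\alpha>0$. Let $b\colon\R^n\setminus\{0\}\to\C\setminus\{0\}$ be smooth and positively homogeneous of degree $\mu>0$. If
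\[
 \alpha\,\omega_R(A)+\sup\abs{\arg b}<\pi,
\]
then $b(D)+A^\alpha$ is regular.
\end{corollary}

\begin{proof}
Put $\gamma:=\mu/\alpha$, and choose $\theta\in(\omega_R(A),\pi)$ with $\alpha\theta+\sup\abs{\arg b}<\pi$. With $\xi':=\xi/\abs\xi$ and $\zeta:=z/\abs\xi^\gamma$ let
\[
 \sigma(\xi,z):=\frac{b(\xi')}{b(\xi')+\zeta^\alpha}-\frac1{1+\zeta^{2\kappa}} .
\]
For $\zeta\in S_\theta$, the moduli of the two denominators are comparable to $1+\abs\zeta^\alpha$ and $1+\abs\zeta^{2\kappa}$. Both fractions tend to $1$ as $\zeta\to0$ and to $0$ as $\zeta\to\infty$. It follows that $\sigma$, and all its derivatives with respect to $\xi'$ and $\log\zeta$, are $O(d_\varepsilon(\abs\zeta))$ with $\varepsilon:=\min\{\alpha,2\kappa\}$. So Theorem~\ref{thm:mult} applies. Together with the first claim of Proposition~\ref{prop:scalar}, it gives $b(\xi)(b(\xi)+A^\alpha)^{-1}\in\M$.
\end{proof}

For instance, elliptic regularity of $A$ implies that $(-\Delta)^{\mu/2}+A$ is regular for all $\mu>0$ and in all dimensions. For the Cauchy problem we obtain the following counterpart of the theorem of Weis.

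\begin{corollary}\label{cor:weis}
Let $A$ be a sectorial operator in a Banach space $X$. Then $A$ has maximal regularity if and only if $A$ has elliptic regularity and $\omega_R(A)<\pi/2$. In this case $A^\alpha$ has maximal regularity for all $\alpha>0$ with $\alpha\,\omega_R(A)<\pi/2$, and in particular for all $\alpha\in(0,1]$.
\end{corollary}

\begin{proof}
The two conditions are necessary by Lemma~\ref{lem:levy} and \ref{R2}. The remaining assertions are the case $b(\xi)=i\xi$ of Corollary~\ref{cor:general}.
\end{proof}

\section{Examples and outlook}

The first example shows that Theorem~\ref{thm:main} contains a known result of vector-valued harmonic analysis.

\begin{example}[Second order Riesz transforms]
Let $Y$ be a Banach space, $X:=L^p(\R;Y)$ and $A:=-\mathrm d^2/\mathrm dx^2$. Elliptic regularity of $A$ means that $\eta^2/(\xi^2+\eta^2)$ is a multiplier on $L^p(\R^2;Y)$. In that case $\xi\abs\eta/(\xi^2+\eta^2)$ is one as well, by \eqref{eq:goal}. In polar coordinates this symbol is $\cos\theta\,\abs{\sin\theta}$, and
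\[
 \int_0^{2\pi}\cos(\theta+t)\abs{\sin(\theta+t)}\cos t\dd t=\tfrac43\cos\theta .
\]
Averaging over rotations therefore shows that $\xi/\sqrt{\xi^2+\eta^2}$ is a multiplier. Replacing $\eta$ by $\delta\eta$ and letting $\delta\to0$, we find that the Hilbert transform is bounded on $L^p(\R;Y)$. This implication is usually proved by way of the UMD property (see \cite{gms}), whereas the present argument uses no martingales.
\end{example}

\begin{example}[A diagonal operator]
Let $1<r<\infty$, $X:=\ell^1(\ell^r)$ and $(Ax)_{k,l}:=2^lx_{k,l}$. By \cite[Section~3]{lnvw}, we have $\omega_R(A)=0$, but $A$ does not have maximal regularity. Corollary~\ref{cor:weis} shows that $A$ does not have elliptic regularity either. On the other hand, the scalar $A=\e^{3\pi i/4}$ has elliptic regularity and angle $3\pi/4$. So neither condition in Corollary~\ref{cor:weis} implies the other.
\end{example}

We have not determined the optimal dependence of $\norm{\sqrt A(i\xi+\sqrt A)^{-1}}_\M$ on $\norm{A(\xi^2+A)^{-1}}_\M$. Proposition~\ref{prop:transfer} is quadratic, and Lemma~\ref{lem:calculus} and the regularisation cause further losses. In the related comparison of the Hilbert transform with the UMD constant, Lorist and van Neerven \cite{lorist} showed that the quadratic bound is sharp. It would be interesting to know the correct exponent in the present setting.

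\begin{thebibliography}{99}

\bibitem{balakrishnan}
A.~V. Balakrishnan. Fractional powers of closed operators and the semigroups generated by them. \emph{Pacific J. Math.}, 10:419--437, 1960.

\bibitem{banuelos}
R.~Ba\~nuelos and K.~Bogdan. L\'evy processes and Fourier multipliers. \emph{J. Funct. Anal.}, 250:197--213, 2007.

\bibitem{bourgain}
J.~Bourgain. Some remarks on Banach spaces in which martingale difference sequences are unconditional. \emph{Ark. Mat.}, 21:163--168, 1983.

\bibitem{burkholder}
D.~L. Burkholder. A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions. In \emph{Conference on Harmonic Analysis in Honor of Antoni Zygmund}, pages 270--286. Wadsworth, 1983.

\bibitem{cgd}
Ph.~Cl\'ement and S.~Guerre-Delabri\`ere. On the regularity of abstract Cauchy problems and boundary value problems. \emph{Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. Rend. Lincei (9) Mat. Appl.}, 9:245--266, 1998.

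\bibitem{clementpruess1990}
Ph.~Cl\'ement and J.~Pr\"uss. Completely positive measures and Feller semigroups. \emph{Math. Ann.}, 287:73--105, 1990.

\bibitem{clementpruess2001}
Ph.~Cl\'ement and J.~Pr\"uss. An operator-valued transference principle and maximal regularity on vector-valued $L_p$-spaces. In \emph{Evolution Equations and Their Applications in Physical and Life Sciences}, pages 67--87. Dekker, 2001.

\bibitem{coifmanweiss}
R.~R. Coifman and G.~Weiss. \emph{Transference Methods in Analysis}. CBMS Regional Conference Series in Mathematics 31. American Mathematical Society, 1977.

\bibitem{dpg}
G.~Da~Prato and P.~Grisvard. Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles. \emph{J. Math. Pures Appl.}, 54:305--387, 1975.

\bibitem{desimon}
L.~de~Simon. Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova}, 34:205--223, 1964.

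\bibitem{dorevenni}
G.~Dore and A.~Venni. On the closedness of the sum of two closed operators. \emph{Math. Z.}, 196:189--201, 1987.

\bibitem{gms}
S.~Geiss, S.~Montgomery-Smith, and E.~Saksman. On singular integral and martingale transforms. \emph{Trans. Amer. Math. Soc.}, 362:553--575, 2010.

\bibitem{haase}
M.~Haase. \emph{The Functional Calculus for Sectorial Operators}. Birkh\"auser, 2006.

\bibitem{hnvw1}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces, Volume I}. Springer, 2016.

\bibitem{hnvw2}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces, Volume II}. Springer, 2017.

\bibitem{hnvw3}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces, Volume III}. Springer, 2023.

\bibitem{kaltonlancien}
N.~J. Kalton and G.~Lancien. A solution to the problem of $L^p$-maximal regularity. \emph{Math. Z.}, 235:559--568, 2000.

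\bibitem{kaltonweis}
N.~J. Kalton and L.~Weis. The $H^\infty$-calculus and sums of closed operators. \emph{Math. Ann.}, 321:319--345, 2001.

\bibitem{kingman}
J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{krein}
S.~G. Krein. \emph{Linear Differential Equations in Banach Space}. American Mathematical Society, 1971.

\bibitem{lorist}
E.~Lorist and J.~van Neerven. The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp. arXiv:2609.10444, 2026.

\bibitem{lnvw}
E.~Lorist, J.~van Neerven, M.~Veraar, and L.~Weis. Necessary conditions for deterministic and stochastic maximal regularity. arXiv:2608.20266, 2026.

\bibitem{petermichl}
S.~Petermichl. Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 330:455--460, 2000.

\bibitem{sato}
K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

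\bibitem{sobolevskii}
P.~E. Sobolevskii. Elliptic equations in a Banach space (Russian). \emph{Differ. Uravn.}, 4:1346--1348, 1968.

\bibitem{weis}
L.~Weis. Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity. \emph{Math. Ann.}, 319:735--758, 2001.

\end{thebibliography}

\end{document}
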